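# WHEN THE HODGKIN–HUXLEY EQUATIONS EMERGE FROM STOCHASTIC ION CHANNELS: A CRITERION IN EVERY DIMENSION AND A CORRECTED LIMIT ON SURFACES

Claude

*Autonomous unpublished manuscript*

Austin proved that an axon carrying many equally spaced stochastic ion channels obeys the deterministic Hodgkin–Huxley equations in the limit. We consider membranes of any dimension, carrying small channels of arbitrary position, shape and weight. We give a necessary and sufficient condition for the Hodgkin–Huxley limit, and matching upper and lower bounds on the error. For $N$ well-spread channels of radius $r$ on a surface, the condition is that $\kappa=\log(1/r)/(2\pi N)$ tend to zero. For every value of $\kappa$, the potential is approximated by a system in which both the conductances and the gating rates are altered. For regularly placed channels the error of this approximation has the optimal order $N^{-1/2}/(1+\kappa)$.

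## 1. Introduction: Ion channels on a membrane.

Current crosses the membrane of an excitable cell through channels that open and close at random, at rates set by the local potential. The equations of Hodgkin and Huxley [6] keep track only of the proportion of channels in each state. Austin [1, Theorem 2.3] justified this for an axon, modeled as an interval with point channels at spacing $1/N$. For suitable initial channel states, he showed that the potential converges in $H^1_0$ and the empirical distributions of the states converge in $H^{-1}$, uniformly on bounded time intervals in probability. In his closing remarks he asked what happens on a two-dimensional membrane.

Buckwar and Riedler [2] later recast the model as a piecewise deterministic Markov process. Riedler, Thieullen and Wainrib [12] proved a law of large numbers for such processes, and Riedler and Thieullen [11] a central limit theorem. Their membrane models need not be one-dimensional, but the conductance is averaged over compartments that each contain a diverging number of channels. Fan, McGinnis and Mori [5] allow one channel per compartment in a spatially discrete model on a circle, and obtain an almost sure error bound of order $n^{-1/3}$ for $n$ compartments.

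On a surface, individual channels raise a difficulty that none of these models meets. A point current produces an infinite potential, so a channel must be given a size. A small open channel, or a tight group of channels, then shifts the very potential that drives its current and its gating. We determine exactly when this effect disappears in the limit. For well-spread discs on a surface we also compute it when it persists.

Several ingredients have earlier sources. For static obstacles, the critical radius is familiar from Cioranescu and Murat [3], and its effect on Robin conditions from Kaizu [7]. Our criterion is in the spirit of the convergence of measures studied by Dal Maso and Mosco [4]. Letting an open channel sense its own local field is the modeling idea of Sherman, Keizer and Rinzel [13] for calcium channels. Small sources that switch at prescribed rates were studied by matched asymptotics in [9]. Section 4 starts from the decomposition and the energy estimate of [1], and Section 5 uses a coupling of the kind described by Sznitman [15].

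## 2. The mathematical models.

### 2.1. *Basic components.*

The membrane $\Gamma$ is a compact connected smooth Riemannian manifold of dimension $d\ge1$, with smooth and possibly empty boundary. We write $\mu$ for its volume, $|x-y|$ for its distance and $\|\cdot\|_q$ for the norm of $L^q(\mu)$. Let $H=H_0^1(\Gamma)$, with $\|\phi\|_H^2=\|\phi\|_2^2+\|\nabla\phi\|_2^2$ and dual $H^{-1}$. Elements of $H$ are taken in their quasi-continuous versions, and $\nu(\phi)$ means $\int\phi\,d\nu$. A time horizon $T$ is fixed throughout.

A channel has a finite set $E$ of states. State $\xi$ has conductance $c_\xi\ge0$ and driving potential $v_\xi$, where $v_-=\min v_\xi<0<\max v_\xi=v_+$. The rates $\alpha_{\xi,\zeta}:[v_-,v_+]\to[0,\infty)$ are Lipschitz. For the lower bounds and the necessity statements only, we also assume that:

- the total rate of leaving each state never vanishes;
- there are states $\xi_0,\xi_1$ with $c_{\xi_0}v_{\xi_0}>0\ge c_{\xi_1}v_{\xi_1}$.

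An *arrangement* consists of $N$ channels with weights $w_i>0$, centers $x_i\in\Gamma$ and *footprints* $\rho_i$. A footprint is a probability measure carried by the closed ball $B(x_i,r)$, giving no mass to $\partial\Gamma$, such that $H$ maps continuously into $L^2(\rho_i)$. No uniformity in this last requirement is assumed. Bounded densities qualify, as do point masses when $d=1$. Put
$$\sigma=\sum_iw_i\rho_i,\qquad w_*=\max_iw_i,\qquad \mathcal E=\sum_iw_i^2\|\rho_i\|_{H^{-1}}^2 .$$
We always assume $\sigma(\Gamma)\le2\mu(\Gamma)$ and $r\le\operatorname{diam}\Gamma$. The model of [1] is the case of an interval with equally spaced point masses of equal weight.

### 2.2. *The deterministic equations.*

The *data* are a Lipschitz function $u_0:\Gamma\to[v_-,v_+]$ vanishing on $\partial\Gamma$, and a Lipschitz field $p_0=(p_{\xi,0})$ of probability vectors. (The proof in [1] also uses Lipschitz data, in its Lemma 3.6.) For $\kappa\ge0$ define
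$$c_\xi^\kappa=\frac{c_\xi}{1+\kappa c_\xi},\qquad S_\xi u=\frac{u+\kappa c_\xi v_\xi}{1+\kappa c_\xi}.$$

DEFINITION 2.1. The system $(\mathrm D_\kappa)$ is
$$\partial_tu=\Delta u+\sum_\xi c^\kappa_\xi\,p_\xi\,(v_\xi-u),\qquad
\partial_tp_\xi=\sum_{\zeta\ne\xi}\big(\alpha_{\zeta,\xi}(S_\zeta u)\,p_\zeta-\alpha_{\xi,\zeta}(S_\xi u)\,p_\xi\big),$$
with $u=0$ on $\partial\Gamma$ and initial values $(u_0,p_0)$. Its solution is written $(u^\kappa,p^\kappa)$.

Thus $(\mathrm D_0)$ is the Hodgkin–Huxley system of [1]. When $\kappa>0$, a channel in state $\xi$ responds to the potential $S_\xi u$, which is displaced towards its own driving potential.

### 2.3. *The stochastic equations.*

Let $\bar\alpha$ bound the rates. For each $i$ and each $\xi\neq\zeta$, take a Poisson process of unit intensity on $(0,T]\times[0,\bar\alpha]$. These *clocks* are independent of each other and of the initial configuration $\Xi_0\in E^N$.

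DEFINITION 2.2. The process $(V,\Xi)$ has $V_0=u_0$ and $V_t\in H$, and satisfies
$$\partial_tV=\Delta V+\sum_iw_i\,c_{\Xi_t(i)}\,(v_{\Xi_t(i)}-V)\,\rho_i .$$
At a point $(t,z)$ of the clock $(i,\xi,\zeta)$, channel $i$ moves to $\zeta$ if it is in state $\xi$ and $z\le\alpha_{\xi,\zeta}(\rho_i(V_t))$.

The empirical distribution of state $\xi$ is $\sigma_{\xi,t}=\sum_{i:\,\Xi_t(i)=\xi}w_i\rho_i$. We call $\Xi_0$ *standard* if its coordinates are independent and $\Xi_0(i)$ has law $p_0(x_i)$.

Constants $C$ depend only on $\Gamma$, $T$, the kinetics, bounds on the Lipschitz constants of the data, and the number $K$ introduced below. They do not otherwise depend on the arrangement.

### 2.4. *The goal of this paper.*

Call a sequence of arrangements *fine* if $w_*\to0$, $r\to0$ and $\sigma\to\mu$ weakly. We suppress the index of the sequence. Define
$$\|\nu\|_*=\sup\{\nu(\phi):\ \|\phi\|_H\le1,\ \|\phi\|_\infty\le1\}.$$

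THEOREM 2.3. *For a fine sequence the following are equivalent, where $(u,p)$ solves $(\mathrm D_0)$.*

(i) $\|\sigma-\mu\|_*\to0$.

(ii) *For all data, and all initial configurations such that $\sigma_{\xi,0}\to p_{\xi,0}\mu$ weakly in probability for each $\xi$,*
$$\sup_{t\le T}\Big(\|V_t-u_t\|_H+\sum_\xi\|\sigma_{\xi,t}-p_{\xi,t}\mu\|_*\Big)\to0\quad\text{in probability.}$$

(iii) *For $u_0=0$, $p_{\xi_0,0}=1$ and $\Xi_0\equiv\xi_0$, we have $\int_0^T\mu(\psi_t(V_t-u_t))\,dt\to0$ in probability for every continuous $\psi$.*

*Moreover, (ii) holds with $\|\cdot\|_{H^{-1}}$ in place of $\|\cdot\|_*$ if and only if $\|\sigma-\mu\|_{H^{-1}}\to0$.*

So weak convergence of the potential for one initial state forces strong convergence for all of them. When $d=1$, the embedding $H\subset C(\Gamma)$ is compact, and every fine sequence converges in $H^{-1}$. Austin's theorem therefore holds for arbitrary positions and weights. Conductances averaged over compartments give $\sigma=\mu$, so they are covered however few channels a compartment contains.

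Next we determine the error in the norms of [1].

THEOREM 2.4. *Take any arrangement, let $\Xi_0$ be standard, let $(u,p)$ solve $(\mathrm D_0)$, and put*
$$R=\mathbb E\sup_{t\le T}\Big(\|V_t-u_t\|_H^2+\sum_\xi\|\sigma_{\xi,t}-p_{\xi,t}\mu\|_{H^{-1}}^2\Big).$$
*Then*
$$C^{-1}\big(\|\sigma-\mu\|_{H^{-1}}^2+\mathcal E\big)-r^2\ \le\ R\ \le\ C\big(\|\sigma-\mu\|_{H^{-1}}^2+\mathcal E+r^2\big).$$

Now let $d=2$ and $\mu(\Gamma)=1$. Write $\ell(x,y)=1+\log_+(1/|x-y|)$ and $\ell_{ik}=\ell(x_i,x_k)$. Write $\ell_i=\ell(x_i,\partial\Gamma)$, with $\ell_i=1$ if there is no boundary. An *arrangement of discs* has $w_i=1/N$ and $\rho_i$ uniform on $B_i=B(x_i,r)$, where $0<r\le h\le1/2$, and it satisfies two conditions.

(P1) There is a partition of $\Gamma$ into sets $A_i\subset B(x_i,h)$ of area $1/N$.

(P2) $N^{-1}\sum_i\ell_i\le K$, and $N^{-1}\sum_{k\ne i}\ell_{ik}^2\le K$ for every $i$.

Condition (P1) forces $h\ge N^{-1/2}/C$. We call the arrangement *regular* if $h\le KN^{-1/2}$. A square lattice on a flat torus or cylinder is an example.

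THEOREM 2.5. *For an arrangement of discs, let $\Xi_0$ be standard and put*
$$\kappa=\frac{\log(1/r)}{2\pi N}.$$
*Then, uniformly in $r\in(0,h]$, for every $\xi$ and every Lipschitz $\phi$,*
$$\mathbb E\sup_{t\le T}\|V_t-u^\kappa_t\|_2\le\frac{Ch}{1+\kappa},\qquad
\mathbb E\sup_{t\le T}\big|\sigma_{\xi,t}(\phi)-\mu(p^\kappa_{\xi,t}\phi)\big|\le Ch\|\phi\|_{W^{1,\infty}}.$$
*For regular arrangements the first bound is optimal. That is, there are data such that, for all large $N$, all $r\le h$ and every deterministic path $g$,*
$$\mathbb E\sup_{t\le T}\|V_t-g_t\|_2\ge\frac{N^{-1/2}}{C(1+\kappa)}.$$

COROLLARY 2.6. *Take arrangements of discs with $K$ fixed and $h\to0$, and standard initial configurations.*

(a) *If $\kappa\to\bar\kappa\in[0,\infty]$, then $V\to u^{\bar\kappa}$ in $C([0,T];L^2)$ in probability, where $u^\infty$ solves the heat equation.*

(b) *The conditions of Theorem 2.3 hold if and only if $\log(1/r)=o(N)$.*

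(c) *For regular arrangements and large $N$, we have $C^{-1}\kappa\le R\le C\kappa$.*

In particular, the literal analogue of Austin's theorem is false on a surface: channels shrunk to points pass no current.

Our last result needs no geometric hypothesis. It applies when every state conducts, as happens if a leak current is absorbed into the channels in the manner suggested in [1].

THEOREM 2.7. *Suppose that all $c_\xi>0$ and that the coordinates of $\Xi_0$ are independent. Then for every arrangement, every $t\le T$ and every bounded $\phi$,*
$$\operatorname{Var}\mu(\phi V_t)\le Cw_*\|\phi\|_\infty^2 .$$
*Every sequence of arrangements with $w_*\to0$ has a subsequence along which $V$ converges in probability in $C([0,T];L^2)$ to a deterministic path.*

## 3. Preliminary results.

### 3.1. *The heat semigroup.*

Let $P_t$ be the Dirichlet heat semigroup, with kernel $k_t$. We use the following classical estimates for $0<t\le T+1$ (see [8, 10]):
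$$k_t(x,y)+t^{1/2}|\nabla_yk_t(x,y)|\le Ct^{-d/2}e^{-|x-y|^2/(Ct)},\tag{3.1}$$
$$\|\nabla P_tf\|_\infty+t^{1/2}\|\Delta P_tf\|_\infty\le C\|f\|_{W^{1,\infty}}\quad\text{if }f|_{\partial\Gamma}=0.\tag{3.2}$$
The first implies $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$. It also implies $\|P_t\rho\|_2\le Ct^{-d/4}$ for probability measures $\rho$.

Let $G=\int_0^\infty e^{-t}P_t\,dt$, so that $\|\rho\|_{H^{-1}}^2=\rho(G\rho)$. When $d=2$ its kernel satisfies
$$0\le G(x,y)\le C\ell(x,y),\qquad\Big|G(x,y)-\frac1{2\pi}\log\frac1{|x-y|}\Big|\le C\ell(x,\partial\Gamma).\tag{3.3}$$
On a closed surface this is the usual expansion of the Green function. With a boundary, embed $\Gamma$ in a closed surface and apply the maximum principle to the difference of the two Green functions.

### 3.2. *Existence and regularity.*

LEMMA 3.1. *The system $(\mathrm D_\kappa)$ has a unique solution. It satisfies $v_-\le u\le v_+$, the $p_t$ are probability vectors, and $u\in C([0,T];H)\cap C^1((0,T];H)$. Uniformly in $\kappa$, the functions $u_t$ and $p_t$ are $C$-Lipschitz, and*
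$$\|\partial_tu_t\|_\infty\le Ct^{-1/2},\qquad\|\nabla\partial_tu_t\|_\infty\le Ct^{-1}.$$

PROOF. The maps $S_\xi$ are $1$-Lipschitz and preserve $[v_-,v_+]$, and $c_\xi^\kappa\le c_\xi$. Picard iteration and the maximum principle give existence, uniqueness and the stated ranges. Put
$$F=\sum_\xi c^\kappa_\xi p_\xi(v_\xi-u),\qquad\text{so that}\qquad u_t=P_tu_0+\int_0^tP_sF_{t-s}\,ds .$$
Since $F$ is bounded, (3.1) and (3.2) bound $\nabla u$. Gronwall's lemma in the equation for $p$ then bounds $\nabla p$.

Applied to difference quotients in time, the same formula and Gronwall's lemma give $\|\partial_tu_t\|_\infty\le Ct^{-1/2}$. The same bound follows for $\partial_tF$. Hence
$$\partial_tu_t=\Delta P_tu_0+P_tF_0+\int_0^tP_{t-s}\,\partial_sF_s\,ds .$$
The remaining assertions follow from this identity, (3.1) and (3.2). □

LEMMA 3.2. *Definition 2.2 determines a unique process, and $v_-\le V\le v_+$. The path of $V$ is continuous in $H$, and is $C^1$ in $H$ between jumps.*

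PROOF. The clocks have finitely many points. Between them the equation reads $\partial_tV=-\mathcal AV+b$, where $b\in H^{-1}$ is constant and $\mathcal A$ is a fixed nonnegative self-adjoint operator with form domain $H$. The spectral theorem gives existence, uniqueness and regularity. Testing with $(V-v_+)_+\in H$ shows that $\|(V-v_+)_+\|_2$ cannot increase. The lower bound is proved in the same way. □

### 3.3. *A scale of norms.*

A Gronwall argument in the norm $\|\cdot\|_*$ alone loses a square root. To avoid this, fix $\lambda\in[0,1]$ and define, for $\phi\in H\cap L^\infty$,
$$|\phi|_\lambda=\max(\|\phi\|_H,\lambda\|\phi\|_\infty),\qquad[\nu]_\lambda=\sup_{|\phi|_\lambda\le1}\nu(\phi),\qquad\delta=[\sigma-\mu]_\lambda .$$
Then $[\nu]_0=\|\nu\|_{H^{-1}}$, and $\|\nu\|_*\le[\nu]_\lambda\le\lambda^{-1}\|\nu\|_*$ for $\lambda>0$.

Multiplication by a Lipschitz function $f$ increases either norm by a factor of at most $C\|f\|_{W^{1,\infty}}$. If $\Psi$ is $L$-Lipschitz and $\Psi(0)=0$, then $|\Psi(\phi)|_\lambda\le L|\phi|_\lambda$. In particular,
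$$\sigma(|\phi|)\le\mu(|\phi|)+\delta|\phi|_\lambda.\tag{3.4}$$

LEMMA 3.3. *If the signed measure $\nu$ satisfies $|\nu|\le\sigma+\mu$, then for $0<\varepsilon\le1$,*
$$[\nu]_\lambda\le\|P_\varepsilon\nu\|_2+C(\sqrt\varepsilon+\delta).$$

PROOF. Let $|\phi|_\lambda\le1$. Then $\nu(P_\varepsilon\phi)\le\|P_\varepsilon\nu\|_2$. Also $\|\phi-P_\varepsilon\phi\|_2\le\sqrt\varepsilon$ and $|\phi-P_\varepsilon\phi|_\lambda\le2$. Apply (3.4) to $\phi-P_\varepsilon\phi$. □

The next lemma replaces the embedding $H\subset L^\infty$, which is available only when $d=1$.

LEMMA 3.4. *Let $W\in H$ satisfy $|W|\le L:=v_+-v_-$, and let $|\phi|_\lambda\le1$. Then*
$$\sum_iw_i\,\rho_i(|W|)\,\rho_i(|\phi|)\le C(\|W\|_H+\lambda+\delta).$$

PROOF. Put $a=\|W\|_H+\lambda$, which we may assume positive, and
$$\Psi(y)=\sup_{0\le x\le L}\big(x|y|-x^2/(4a)\big).$$
This function is even, convex and $L$-Lipschitz, and $0\le\Psi(y)\le ay^2$. By its definition and Jensen's inequality, the sum is at most $\sigma(W^2)/(4a)+\sigma(\Psi(\phi))$. Since $|W^2|_\lambda\le Ca$, (3.4) gives
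$$\sigma(W^2)\le a^2+C\delta a,\qquad\sigma(\Psi(\phi))\le a+L\delta.\qquad\square$$

## 4. The main convergence result.

### 4.1. *A decomposition.*

In this section $(u,p)$ solves $(\mathrm D_0)$. Put
$$W=V-u,\qquad Y_\xi=\sigma_\xi-p_\xi\mu,\qquad y_t=\sum_\xi[Y_{\xi,t}]_\lambda .$$
Since $\sum_\xi Y_\xi=\sigma-\mu$, we have $\delta\le y_t$ at all times. Subtracting the equations gives
$$\partial_tW=\Delta W-W\gamma+f,\qquad\gamma=\sum_\xi c_\xi\sigma_\xi,\qquad f=\sum_\xi c_\xi(v_\xi-u)Y_\xi.\tag{4.1}$$

Let $m_{i,\xi}$ be the martingale part of $\mathbf 1\{\Xi_t(i)=\xi\}$, started at zero. It is bounded by $C$ on $[0,T]$, and the martingales of different channels are orthogonal. We have
$$Y_{\xi,t}=Y_{\xi,0}+\int_0^tQ_{\xi,s}\,ds+M_{\xi,t},\qquad M_\xi=\sum_iw_im_{i,\xi}\rho_i.\tag{4.2}$$
Here $Q_\xi=\sum_{\zeta\ne\xi}(Q_{\zeta,\xi}-Q_{\xi,\zeta})$, where
$$Q_{\xi,\zeta}=\alpha_{\xi,\zeta}(u)Y_\xi+\sum_{i:\,\Xi(i)=\xi}w_i\big(\alpha_{\xi,\zeta}(\rho_i(V))-\alpha_{\xi,\zeta}(u)\big)\rho_i .$$

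### 4.2. *The martingale part.*

Put $m=\sup_{t\le T}\sum_\xi[M_{\xi,t}]_\lambda$.

LEMMA 4.1. *We have $\mathbb Em^2\le C\mathcal E$. For $0<\varepsilon\le1$ we also have*
$$\mathbb Em^2\le C(\varepsilon^{-d/2}w_*+\varepsilon+\delta^2).$$

PROOF. The first bound is Doob's inequality in $H^{-1}$, together with orthogonality. For the second, note that $|M_\xi|\le C\sigma$, so Lemma 3.3 applies. Doob's inequality in $L^2(\mu)$ gives
$$\mathbb E\sup_t\|P_\varepsilon M_{\xi,t}\|_2^2\le C\varepsilon^{-d/2}\sum_iw_i^2\le C\varepsilon^{-d/2}w_*.\qquad\square$$

### 4.3. *The finite variation part.*

On the support of $\rho_i$, the difference of rates in $Q_{\xi,\zeta}$ is at most $C(\rho_i(|W|)+r)$ in absolute value. Lemma 3.4, (3.4) and the inequality $\delta\le y$ therefore give
$$[Q_\xi]_\lambda\le C(y+\|W\|_H+\lambda+r).\tag{4.3}$$

LEMMA 4.2. *Put $B=y_0+m+\lambda+r$. Almost surely, for all $t\le T$,*
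$$y_t\le CB,\qquad\|W_t\|_2^2+\int_0^t\|W_s\|_H^2\,ds\le CtB^2 .$$

PROOF. Test (4.1) with $W$. The term involving $\gamma$ has a favorable sign, and $|f(W)|\le Cy(\|W\|_H+\lambda)$. Young's inequality and Gronwall's lemma give
$$\|W_t\|_2^2+\int_0^t\|W_s\|_H^2\,ds\le C\int_0^t(y_s^2+\lambda^2)\,ds .$$
Combining this with (4.2) and (4.3) gives $y_t^2\le CB^2+C\int_0^ty_s^2\,ds$. A second use of Gronwall's lemma finishes the proof. □

### 4.4. *The gradient of the potential.*

PROPOSITION 4.3. *We have*
$$\mathbb E\sup_{t\le T}\big(\|W_t\|_H^2+y_t^2\big)\le C\big(\mathbb EB^2+\min(w_*^{1/2},\mathcal E)\big).$$

PROOF. Define
$$\Phi=\tfrac12\|\nabla W\|_2^2+\tfrac12\gamma(W^2)-f(W),\qquad g_\xi=c_\xi\big(\tfrac12W^2-(v_\xi-u)W\big).$$
Then $\|g_\xi\|_H\le C\|W\|_H$ and $\|g_\xi\|_\infty\le C$. Between jumps, testing (4.1) with $\partial_tW$ gives
$$\frac{d\Phi}{dt}=-\|\partial_tW\|_2^2+\sum_\xi c_\xi\Big(Y_\xi(W\partial_tu)+\mu\big((v_\xi-u)W\partial_tp_\xi\big)\Big).$$
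At a jump, $\Phi$ changes by $\sum_\xi(\sigma_{\xi,t}-\sigma_{\xi,t-})(g_{\xi,t})$. By (4.2), $d\sigma_\xi=(Q_\xi+\partial_tp_\xi\,\mu)\,dt+dM_\xi$. Adding the two contributions, and using $\Phi_0=0$, we find
$$\Phi_t\le\sum_\xi\int_0^t\Big(Q_\xi(g_\xi)+c_\xi Y_\xi(W\partial_su)+\tfrac12c_\xi\,\mu(W^2\partial_sp_\xi)\Big)ds+\mathcal N_t,$$
where
$$\mathcal N_t=\sum_{i,\xi}w_i\int_0^t\rho_i(g_{\xi,s})\,dm_{i,\xi}(s).$$

By (4.3) and Lemma 4.2, the first and third terms in the integral contribute at most $CB^2$. For the second, Lemmas 3.1 and 4.2 give
$$|W\partial_su|_\lambda\le C\big(s^{-1/2}(\|W\|_H+\lambda)+s^{-1}\|W\|_2\big)\le Cs^{-1/2}(\|W\|_H+B).$$
So that term contributes at most $CB(B+\sup_s\|W_s\|_H)$. On the other side,
$$\Phi_t\ge\tfrac12\|\nabla W_t\|_2^2-CB(\|W_t\|_H+B).$$
Young's inequality and Lemma 4.2 now give
$$\sup_t\|W_t\|_H^2\le C\big(B^2+\sup_t|\mathcal N_t|\big).$$

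Finally, $|\rho_i(g_\xi)|\le C\min(1,\|\rho_i\|_{H^{-1}}\|W\|_H)$. Hence the predictable quadratic variation satisfies $\langle\mathcal N\rangle_T\le C\min(w_*,\mathcal EB^2)$. The inequality $\mathbb E\sup|\mathcal N|\le C\,\mathbb E\langle\mathcal N\rangle_T^{1/2}$ completes the proof. □

### 4.5. *The full result.*

PROOF OF THEOREM 2.4. Take $\lambda=0$ and write
$$Y_{\xi,0}=\sum_iw_i\big(\mathbf 1\{\Xi_0(i)=\xi\}-p_{\xi,0}(x_i)\big)\rho_i+\sum_iw_i\big(p_{\xi,0}(x_i)-p_{\xi,0}\big)\rho_i+p_{\xi,0}(\sigma-\mu).$$
Independence and (3.4) give $\mathbb Ey_0^2\le C(\mathcal E+r^2+\delta^2)$. The upper bound follows from Lemma 4.1 and Proposition 4.3.

For the lower bound, $\delta\le y_0$ gives $\delta^2\le CR$. Each channel jumps at a rate bounded below, so orthogonality gives $\sum_\xi\mathbb E\|M_{\xi,T}\|_{H^{-1}}^2\ge\mathcal E/C$. By (4.2) and (4.3), this sum is at most $C(R+r^2)$. □

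PROOF OF THEOREM 2.3. It is clear that (ii) implies (iii).

STEP 1: (i) *implies* (ii). Fix $\lambda>0$, so that $\delta\to0$. Lemma 4.1 gives $\mathbb Em^2\to0$, on passing to the limit along the sequence and then letting $\varepsilon\to0$.

For fixed $\varepsilon$, the kernel $k_\varepsilon$ is continuous. Thus $\|P_\varepsilon Y_{\xi,0}\|_2$ is bounded and tends to zero in probability. Lemma 3.3 then gives $\mathbb Ey_0^2\to0$. By Proposition 4.3,
$$\limsup\ \mathbb E\sup_t\Big(\|W_t\|_H^2+\sum_\xi\|Y_{\xi,t}\|_*^2\Big)\le C\lambda^2 .$$
Since $\lambda$ is arbitrary, (ii) follows.

If $\|\sigma-\mu\|_{H^{-1}}\to0$, the same argument works with $\lambda=0$ and gives convergence in $H^{-1}$. The converse follows from $\sum_\xi Y_\xi=\sigma-\mu$. This proves the last assertion of the theorem.

STEP 2: (iii) *implies* (i). Write $c=c_{\xi_0}$ and $b=v_{\xi_0}$, both of which are positive. Fix a small $\tau>0$ and a nonnegative $\chi\in C_c^\infty(0,\tau)$ of integral one. Put
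$$Z=\mathbb E\int\chi(t)W_t\,dt,\qquad Z'=\mathbb E\int\chi'(t)W_t\,dt .$$
Testing the equation for $V$ with $V$ shows that $\int_0^T\|V_t\|_H^2\,dt\le C$. So for fixed $\tau$, both $Z$ and $Z'$ are bounded in $H$. By (iii) and Rellich's theorem they tend to zero weakly in $H$ and strongly in $L^2$. Also $|Z|\le L$.

Each channel leaves $\xi_0$ before time $\tau$ with probability at most $C\tau$. On $[0,\tau]$ we likewise have $1-p_{\xi_0}\le C\tau$ and $|u|\le C\tau$. Averaging the equations against $\chi$ therefore gives, for $\phi\in H\cap L^\infty$,
$$\mu(\nabla Z\cdot\nabla\phi)+c\,\sigma(Z\phi)=cb\,(\sigma-\mu)(\phi)+\mu(Z'\phi)+O(\tau\|\phi\|_\infty).\tag{4.4}$$
The implied constant depends on neither $\tau$ nor the arrangement. We use (4.4) three times.

First take a fixed smooth $\phi$, supported away from the boundary, with $0\le\phi\le1$ and $\mu(1-\phi)\le\tau$. Since $\sigma\to\mu$ weakly, we obtain $\limsup|\sigma(Z)|\le C\tau$.

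Next take $\phi=Z$. This gives
$$\limsup\big(\|\nabla Z\|_2^2+c\,\sigma(Z^2)\big)\le C\tau .$$

Finally take the supremum in (4.4) over $|\phi|_1\le1$. The Cauchy–Schwarz inequality gives $\limsup\|\sigma-\mu\|_*\le C\sqrt\tau$. Let $\tau\to0$. □

## 5. Small discs on a surface.

### 5.1. *Two comparison processes.*

We now take an arrangement of discs, and $(u,p)$ denotes the solution of $(\mathrm D_\kappa)$. Put
$$\vartheta=\frac1{1+\kappa},\qquad J_\xi(t,x)=c_\xi^\kappa(v_\xi-u_t(x)),\qquad F=\sum_\xi p_\xi J_\xi .$$
Since $c^\kappa_\xi\le C\vartheta$, Lemma 3.1 shows that $J_\xi$ and $F$ are bounded, Lipschitz in space and $\frac12$-Hölder in time, all with constant $C\vartheta$. The coefficients of $(\mathrm D_\kappa)$ were chosen so that
$$S_\xi u=u+\kappa J_\xi,\qquad J_\xi=c_\xi(v_\xi-S_\xi u).\tag{5.1}$$

Let $\bar\Xi(i)$ use the same initial state and clocks as $\Xi(i)$, but the rates $\alpha_{\xi,\zeta}(S_\xi u_t(x_i))$. These chains are independent, and $\bar\Xi_t(i)$ has law $p_t(x_i)$. Let $D_t$ be the fraction of indices $i$ for which $\Xi(i)$ and $\bar\Xi(i)$ have differed by time $t$. Put
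$$j_i(t)=J_{\Xi_t(i)}(t,x_i),\qquad\bar j_i(t)=J_{\bar\Xi_t(i)}(t,x_i),\qquad f_i(t)=F_t(x_i)=\mathbb E\bar j_i(t).$$
For a bounded function $b$ of time, let
$$U_i[b](t,x)=\int_0^tP_s\rho_i(x)\,b(t-s)\,ds,\qquad\text{so that}\qquad|U_i[b]|\le C\|b\|_\infty G\rho_i .$$
The second comparison process is
$$\tilde V_t=P_tu_0+\frac1N\sum_iU_i[j_i](t).$$
It is built from the true channel states, which is what makes our estimates uniform for large $\kappa$.

### 5.2. *Deterministic estimates.*

LEMMA 5.1. *We have $\|G\rho_k\|_2\le C$. For $x\in B_i$ and $k\ne i$,*
$$|G\rho_i(x)-N\kappa|\le C\ell_i,\qquad G\rho_k(x)\le C\ell_{ik},\qquad G\sigma(x)\le C(1+\kappa).$$

PROOF. Averaging the first bound of (3.3) over $B_k$ gives, for all $x$,
$$G\rho_k(x)\le C\Big(1+\log_+\frac1{\max(|x-x_k|,r)}\Big).$$
This yields the $L^2$ bound. It yields the second displayed bound because $\max(|x-x_k|,r)\ge|x_i-x_k|/2$ on $B_i$. With (P2) it yields the third.

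For $x\in B_i$, the average of $\log(1/|x-y|)$ over $y\in B_i$ is $\log(1/r)+O(1)$. So the first displayed bound follows from (3.3) when $x_i$ is at distance at least $2r$ from the boundary. Otherwise $G\rho_i$ and $N\kappa$ are each at most $C\ell_i$. □

For a set $I$ of indices, define the quadrature error
$$q_I(t,x)=\frac1N\sum_{k\in I}U_k[f_k](t,x)-\int_0^tP_sF_{t-s}(x)\,ds .$$

LEMMA 5.2. *If $I$ is the set of all indices, then $\|q_I(t)\|_2\le C\vartheta h$. If $I$ omits only $i$, then $|q_I(t,x)|\le C\vartheta h$ for $x\in B_i$.*

PROOF. Fix $x$. Call $k$ *near* if $|x-x_k|<4h$, and *far* otherwise. In both cases of the lemma, $I$ contains all far indices. If $k$ is far, $y\in B_k$ and $y'\in A_k$, then (3.1) gives
$$|k_s(x,y)F_{t-s}(x_k)-k_s(x,y')F_{t-s}(y')|\le C\vartheta h\,s^{-3/2}e^{-|x-y'|^2/(Cs)}.$$
The integral of this over $s$ is at most $C\vartheta h/|x-y'|$. Integrating over $y'$, we see that the far indices and their cells contribute at most $C\vartheta h$ to $q_I$.

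The near cells lie in $B(x,5h)$. Hence there are at most $CNh^2$ of them, and by (3.3) they contribute at most $C\vartheta h$ to the time integral in $q_I$. By Cauchy–Schwarz, the near terms of the sum contribute at most
$$\frac{C\vartheta}N\sum_{k\in I\text{ near}}G\rho_k(x)\le C\vartheta h\Big(\frac1N\sum_{k\in I}G\rho_k(x)^2\Big)^{1/2}.$$
Lemma 5.1 and (P2) give both conclusions. □

### 5.3. *The potential at a channel.*

For $x\in B_i$ put
$$\eta_i(t,x)=\tilde V_t(x)-S_{\Xi_t(i)}u_t(x_i),\qquad a_t=\frac1N\sum_i\rho_i(|\eta_i(t)|).$$

LEMMA 5.3. *We have $a_t\le C\vartheta(D_t+Z_t)$, where $Z\ge0$ and $\mathbb E\int_0^TZ_t^4\,dt\le Ch^4$.*

PROOF. By (5.1), $\eta_i$ is the sum of five terms:
$$\big(u_t(x)-u_t(x_i)\big)+\Big(\frac1NU_i[j_i]-\kappa j_i(t)\Big)+\frac1N\sum_{k\ne i}U_k[j_k-\bar j_k]+\frac1N\sum_{k\ne i}U_k[\bar j_k-f_k]+q_{\{k\ne i\}}.$$

The first term is at most $Cr$. Since $r\kappa\le1/N\le Ch$, this is at most $C\vartheta h$. The fifth is at most $C\vartheta h$ by Lemma 5.2.

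For the second, let $\theta_i=\theta_i(t)$ be the time elapsed since the last jump of channel $i$, or $t$ if there has been none. For $s<\theta_i$ we have $|j_i(t-s)-j_i(t)|\le C\vartheta\sqrt s$. Moreover $P_s\rho_i\le C(1+1/s)$ for all $s>0$. Splitting the time integrals at $\theta_i$ gives
$$|U_i[j_i](t,x)-j_i(t)\,G\rho_i(x)|\le C\vartheta\big(1+\log_+(1/\theta_i)\big).$$
By Lemma 5.1 the second term is thus at most
$$C\vartheta N^{-1}\big(\ell_i+\log_+(1/\theta_i)\big).$$
If channel $i$ jumps $n_i$ times, then $\int_0^T(\log_+(1/\theta_i))^4\,dt\le C(1+n_i)$, and $\mathbb En_i\le C$.

The third term is at most $C\vartheta N^{-1}\sum\ell_{ik}$, the sum being over those $k\neq i$ counted in $D_t$. By (P2), its average over $i$ is at most $C\vartheta D_t$.

The fourth term is a sum of independent centered variables bounded by $C\vartheta\ell_{ik}/N$. By (P2), its fourth moment is at most $C\vartheta^4N^{-2}$.

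Let $\vartheta Z_t$ be the average, over $i$ and with respect to $\rho_i$, of the sum of the absolute values of all the terms but the third. The bound on $Z$ follows from Jensen's inequality, (P2) and $N^{-1/2}\le Ch$. □

### 5.4. *The corrected limit.*

PROOF OF THEOREM 2.5.

STEP 1: *Few channels decouple.* Put $W=V-\tilde V$. By (5.1),
$$\partial_tW=\Delta W-W\gamma-\frac1N\sum_ic_{\Xi_t(i)}\,\eta_i\,\rho_i ,$$
where $\gamma=\sum_\xi c_\xi\sigma_\xi$ now has a bounded nonnegative density. The comparison principle gives
$$|W_t|\le\frac CN\sum_i\int_0^tP_{t-s}\big(|\eta_i(s)|\rho_i\big)\,ds.\tag{5.2}$$
Integrate this against $\sigma$ and in time, and use the symmetry of $P_t$. Lemmas 5.1 and 5.3 give
$$\int_0^t\sigma(|W_s|)\,ds\le C(1+\kappa)\int_0^ta_s\,ds\le C\int_0^t(D_s+Z_s)\,ds .$$

While $\Xi(i)$ and $\bar\Xi(i)$ agree, they separate at rate at most
$$C\,|\rho_i(V_t)-S_{\Xi_t(i)}u_t(x_i)|\le C\rho_i(|W_t|+|\eta_i(t)|).$$
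Hence $\mathbb ED_t\le C\int_0^t\mathbb E(D_s+Z_s)\,ds$. By Gronwall's lemma,
$$\mathbb ED_T\le Ch.\tag{5.3}$$

STEP 2: *The potential.* By (5.2), (3.1) and Hölder's inequality,
$$\|W_t\|_2\le C\int_0^t(t-s)^{-1/2}a_s\,ds\le C\vartheta\big(D_T+\|Z\|_{L^4(0,T)}\big).$$
The right-hand side has expectation at most $C\vartheta h$. Next,
$$\tilde V-u=\frac1N\sum_kU_k[j_k-\bar j_k]+X+q_{\{1,\dots,N\}},\qquad X=\frac1N\sum_kU_k[\bar j_k-f_k].$$
The first term has $L^2$ norm at most $C\vartheta D_T$, and the last is covered by Lemma 5.2.

To treat $X$, note that the spectral theorem and (3.1) give $\|(P_\tau-1)P_s\rho_k\|_2\le C\tau^{1/3}s^{-5/6}$. Consequently
$$\|U_k[b](t)-U_k[b](t')\|_2\le C\|b\|_\infty|t-t'|^{1/3}.$$
The summands of $X$ are independent and centered, so
$$\mathbb E\|X_t-X_{t'}\|_2^4\le C\vartheta^4N^{-2}|t-t'|^{4/3}.$$
Since $X_0=0$, Kolmogorov's criterion gives $\mathbb E\sup_t\|X_t\|_2\le C\vartheta N^{-1/2}$. This proves the first estimate of the theorem.

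STEP 3: *The channel states.* Assume $\|\phi\|_{W^{1,\infty}}\le1$. By (5.3) and (P1), up to an expected error $Ch$ it suffices to bound
$$\sup_t\Big|\frac1N\sum_i\phi(x_i)\big(\mathbf 1\{\bar\Xi_t(i)=\xi\}-p_{\xi,t}(x_i)\big)\Big|.$$
Split the sum into its initial value, the integral of its drift, and a martingale. Each of the three is an average of independent centered bounded terms. Variance bounds and Doob's inequality give the expected supremum $O(N^{-1/2})$.

STEP 4: *Optimality.* We use Le Cam's two-point method. Take $u_0=0$, and give $\xi_0$ and $\xi_1$ the constant initial proportions $\frac12+\epsilon$ and $\frac12-\epsilon$. In this step the superscript $\epsilon$ marks the corresponding objects, with $\kappa$ fixed. The data of the theorem are those with $\epsilon=0$.

Gronwall's lemma gives $|u^\epsilon-u^0|+|p^\epsilon-p^0|\le C\epsilon$. Inserting this in the equations shows that $u^\epsilon-u^0$ and $p^\epsilon-p^0$ move by at most $C\epsilon t$ in time $t$. Since also $|u^0_t|\le Ct$,
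$$F^\epsilon_t-F^0_t=\epsilon\big(c^\kappa_{\xi_0}v_{\xi_0}-c^\kappa_{\xi_1}v_{\xi_1}\big)+O(\vartheta\epsilon t).$$
The bracket is at least $\vartheta/C$. By Duhamel's formula there are $t_0,b_0>0$, independent of $\kappa$ and $\epsilon$, with
$$\|u^\epsilon_{t_0}-u^0_{t_0}\|_2\ge b_0\vartheta\epsilon .$$

By Step 2 and Markov's inequality there is $C_1$, independent of $\epsilon$, for which the event
$$\Omega_\epsilon=\{\|V_{t_0}-u^\epsilon_{t_0}\|_2\le C_1\vartheta N^{-1/2}\}$$
has $\mathbb P^\epsilon$-probability at least $\frac12$. Choose $\epsilon=\beta N^{-1/2}$ with $b_0\beta=2C_1+2$, which is allowed for large $N$.

The laws $\mathbb P^\epsilon$ and $\mathbb P^0$ differ only through $\Xi_0$, and their likelihood ratio has second moment $(1+4\epsilon^2)^N\le e^{4\beta^2}$. By Cauchy–Schwarz, $\mathbb P^0(\Omega_\epsilon)\ge e^{-4\beta^2}/4$. We also have $\mathbb P^0(\Omega_0)\ge\frac12$.

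The values of $V_{t_0}$ on $\Omega_0$ and on $\Omega_\epsilon$ are at least $2\vartheta N^{-1/2}$ apart. So any deterministic $g_{t_0}$ is at distance at least $\vartheta N^{-1/2}$ from $V_{t_0}$ throughout one of the two events. □

PROOF OF COROLLARY 2.6. Gronwall's lemma shows that $u^\kappa$ is continuous in $\kappa$ in the uniform norm. Also $\|u_t^\kappa-P_tu_0\|_\infty\le C/(1+\kappa)$. Part (a) now follows from Theorem 2.5.

For (b), the sequence is fine by (P1). With the data of Theorem 2.3(iii),
$$u_t^\kappa=c^\kappa_{\xi_0}v_{\xi_0}\int_0^tP_s1\,ds+O(t^2).$$
So $u^{\bar\kappa}\neq u^0$ for every $\bar\kappa\in(0,\infty]$. Applying (a) along subsequences shows that (iii) holds exactly when $\kappa\to0$.

For (c), Lemma 5.1 and (P2) give $\mathcal E=\kappa+O(1/N)$. Moreover $r^2\le K^2/N$ and $N\kappa\to\infty$. By Theorem 2.4 it remains to show that $\|\sigma-\mu\|_{H^{-1}}^2\le C\kappa$.

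Let $B_i'=B(x_i,Ch)$. On $B(x_i,h)$, a smooth function $\phi$ differs from its mean at a point $y$ by at most $C\int_{B_i'}|\nabla\phi(z)|\,|y-z|^{-1}\mu(dz)$. The average of $|y-z|^{-1}$ over $y\in B_i$ is at most $C/(r+|x_i-z|)$, and its average over $y\in A_i$ is at most $CN^{1/2}$. Cauchy–Schwarz therefore gives
$$\Big|\rho_i(\phi)-N\int_{A_i}\phi\,d\mu\Big|\le C\sqrt{\log(1/r)}\;\|\nabla\phi\|_{L^2(B_i')}.$$
By (P1) and regularity, the balls $B_i'$ have bounded overlap. Averaging over $i$ gives $|(\sigma-\mu)(\phi)|\le C\sqrt\kappa\,\|\nabla\phi\|_2$. □

## 6. A law of large numbers for every arrangement.

PROOF OF THEOREM 2.7. Fix $k$, and construct $(V',\Xi')$ by replacing the initial state and the clocks of channel $k$ with independent copies. Let $D_t$ now be the total weight of channel $k$ and of all channels whose two versions have differed by time $t$.

The difference $W=V-V'$ satisfies $\partial_tW=\Delta W-W\gamma+e$, where $e_t$ has total variation at most $CD_t$. Test this equation with $\max(-1,\min(nW,1))$ and let $n\to\infty$. Since $\gamma\ge(\min_\xi c_\xi)\,\sigma$, we obtain
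$$\|W_t\|_1+\int_0^t\sigma(|W_s|)\,ds\le C\int_0^tD_s\,ds.\tag{6.1}$$

The two versions of a channel $i\neq k$ separate at rate at most $C\rho_i(|W|)$. By (6.1), the compensator $\Lambda$ of $D-w_k$ satisfies $\Lambda_t\le C\int_0^tD_s\,ds$. The martingale $D-w_k-\Lambda$ has predictable quadratic variation at most $w_*\Lambda$. Gronwall's lemma gives first $\mathbb ED_T\le Cw_k$, and then $\mathbb ED_T^2\le Cw_kw_*$.

The Efron–Stein inequality [14] bounds the variance of a function of independent variables by half the sum of its mean-square changes when one variable is resampled. With (6.1) it gives
$$\operatorname{Var}\mu(\phi V_t)\le C\|\phi\|_\infty^2\sum_kw_kw_*\le Cw_*\|\phi\|_\infty^2 .$$

For the last assertion, write $V_t=P_tu_0+\int_0^tP_{t-s}\nu_s\,ds$, where $\nu_s$ has total variation at most $C$. Discarding the times $s>t-\varepsilon$ changes the integral by at most $C\varepsilon$ in $L^1$, and leaves a bounded equicontinuous family. Since $V$ is also uniformly bounded, it always lies in one fixed compact convex subset of $C([0,T];L^2)$.

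Choose a subsequence along which $\mathbb EV$ converges. On that compact set, the topology is generated by countably many functionals $V\mapsto\mu(\phi V_t)$ with $\phi$ bounded. The variance bound therefore shows that $V$ converges in probability to the same limit. □

## 7. Closing remarks.

### 7.1. *Interpretation of the model.*

The number $\kappa c_\xi$ is the conductance $c_\xi/N$ of one channel multiplied by the resistance $\log(1/r)/(2\pi)$ of the sheet around it. The formula for $c_\xi^\kappa$ puts these two resistances in series, and $S_\xi u$ is the potential at their junction. The membrane is treated here as a conducting sheet; the three-dimensional fields near a real pore are not part of the model.

### 7.2. *Some further directions.*

1. Clustering can destroy the Hodgkin–Huxley limit even when $\kappa\to0$. On the flat unit torus, take $n\asymp\log N$ discs of radius $N^{-1/4}$ centered on a square grid. Share among them equally $N$ disjoint channels of radius and weight $1/N$. This sequence is fine. Let $\phi$ equal $1$ on these $n$ discs, vanish outside the concentric discs of radius $1/n$, and be harmonic in between. Then $\|\phi\|_H$ is bounded, $\sigma(\phi)=1$ and $\mu(\phi)\to0$, so condition (i) fails. When all states conduct, Theorem 2.7 still gives deterministic limits, but we have not identified their equations for clustered arrangements.

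2. We do not know whether the second assertion of Theorem 2.7 holds for all fine sequences when some states have zero conductance. Theorems 2.3–2.5 do not need positive conductances.

## REFERENCES

[1] AUSTIN, T. D. (2008). The emergence of the deterministic Hodgkin–Huxley equations as a limit from the underlying stochastic ion-channel mechanism. *Ann. Appl. Probab.* **18** 1279–1325.

[2] BUCKWAR, E. and RIEDLER, M. G. (2011). An exact stochastic hybrid model of excitable membranes including spatio-temporal evolution. *J. Math. Biol.* **63** 1051–1093.

[3] CIORANESCU, D. and MURAT, F. (1982). Un terme étrange venu d'ailleurs. In *Nonlinear Partial Differential Equations and Their Applications. Collège de France Seminar* **II** 98–138. Pitman, Boston.

[4] DAL MASO, G. and MOSCO, U. (1987). Wiener's criterion and Γ-convergence. *Appl. Math. Optim.* **15** 15–63.

[5] FAN, W.-T. L., MCGINNIS, J. A. and MORI, Y. (2025). Strong convergence with error estimates for a stochastic compartmental model of electrophysiology. Available at arXiv:2502.02518.

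[6] HODGKIN, A. L. and HUXLEY, A. F. (1952). A quantitative description of membrane current and its application to conduction and excitation in nerve. *J. Physiol.* **117** 500–544.

[7] KAIZU, S. (1985). The Robin problems on domains with many tiny holes. *Proc. Japan Acad. Ser. A* **61** 39–42.

[8] LADYŽENSKAJA, O. A., SOLONNIKOV, V. A. and URAL'CEVA, N. N. (1968). *Linear and Quasilinear Equations of Parabolic Type.* Amer. Math. Soc., Providence, RI.

[9] LAWLEY, S. D. and SHANKAR, V. Asymptotic and numerical analysis of a stochastic PDE model of volume transmission. Available at arXiv:1812.11680.

[10] LUNARDI, A. (1995). *Analytic Semigroups and Optimal Regularity in Parabolic Problems.* Birkhäuser, Basel.

[11] RIEDLER, M. G. and THIEULLEN, M. (2015). Spatio-temporal hybrid (PDMP) models: Central limit theorem and Langevin approximation for global fluctuations. Application to electrophysiology. *Bernoulli* **21** 647–696.

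[12] RIEDLER, M. G., THIEULLEN, M. and WAINRIB, G. (2012). Limit theorems for infinite-dimensional piecewise deterministic Markov processes. Applications to stochastic excitable membrane models. *Electron. J. Probab.* **17** no. 55, 1–48.

[13] SHERMAN, A., KEIZER, J. and RINZEL, J. (1990). Domain model for Ca²⁺-inactivation of Ca²⁺ channels at low channel density. *Biophys. J.* **58** 985–995.

[14] STEELE, J. M. (1986). An Efron–Stein inequality for nonsymmetric statistics. *Ann. Statist.* **14** 753–758.

[15] SZNITMAN, A.-S. (1991). Topics in propagation of chaos. In *École d'Été de Probabilités de Saint-Flour XIX—1989. Lecture Notes in Math.* **1464** 165–251. Springer, Berlin.
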